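\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Biphotons narrower than the ground-state line,\\ with a predicted linewidth below 1 kHz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that spontaneous four-wave mixing can efficiently produce biphotons far narrower than the Doppler width of the ground-state transition, if the slow photon is recirculated through the atoms. We obtain the biphoton spectrum in closed form. We also prove an upper bound on the spectral brightness per herald that holds for all stationary pump profiles, coupling profiles and detunings. The proposed source reaches about 95\% of this bound. With the optical depth and decoherence rate measured in the experiment that holds the 50~kHz record, the predicted linewidth is 10~kHz at a heralding efficiency of 64\%, or 4.9~kHz at 42\%, before collection losses. If the homogeneous decoherence rate is lowered to $2\pi\times25$~Hz, the linewidth is 0.85~kHz at 59\%, although the Doppler width is 9.4~kHz. The spectral brightness per herald is then 32 times that of the record source, and three times the most that any single pass through the same atoms can give. All of these values are calculated, and no experiment is reported.
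\end{abstract}

\maketitle

\section{Introduction}

A biphoton is a pair of time-correlated photons, one of which can herald the other. The narrower its spectrum, the better the heralded photon couples to quantum memories and to narrow atomic transitions. Narrowband biphotons are made by spontaneous parametric down conversion (SPDC) in a cavity, or by spontaneous four-wave mixing (SFWM) in atoms under electromagnetically induced transparency (EIT) \cite{Du}.

Table~\ref{T1} lists representative results. Liu {\it et al.} reached 265~kHz with SPDC \cite{Liu}, Hsu {\it et al.} reached 320~kHz with a hot vapor \cite{Hsu}, and Zhao {\it et al.} reached 250~kHz with cold atoms \cite{Zhao}. Wang {\it et al.} then obtained 50~kHz and a temporal width of 13.4~$\mu$s \cite{Wang}. To our knowledge, no narrower SPDC or SFWM biphoton has been measured since.

Ground-state dephasing, including its inhomogeneous part, is commonly regarded as the limit on further progress \cite{Chinnarasu,Lin}. The wave packet can be reshaped through the pump profile \cite{Shaping}, but this does not remove the loss. Lai {\it et al.} showed that a degenerate backward scheme keeps its coherence time under dephasing, at a pair rate that falls exponentially with the loss \cite{Lai}.

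Our proposal builds on two known effects. The first is that slow light narrows a cavity resonance \cite{Lukin}. Prabhu and Goldschmidt proposed using this for MHz-wide SPDC pairs \cite{Prabhu}, and Thompson {\it et al.} had earlier generated pairs from atoms in a cavity \cite{Thompson}. The second is that collective coupling suppresses inhomogeneous dephasing \cite{Diniz}. Ningyuan {\it et al.} demonstrated this for the dark polaritons of cavity EIT \cite{Ningyuan}, and theirs is the mechanism at work here. Thermal motion in slow light was also studied in Ref.~\cite{Su}.

Here, we determine how far these effects can narrow an SFWM biphoton. We solve the model of an optically thick, Doppler-broadened cloud in a ring resonator, without a single-mode or adiabatic approximation for the slow photon. We then prove that no other stationary choice of the fields gives an appreciably higher spectral brightness per herald. The solution, the bound and the resulting designs are the contributions of this work. The bound applies at low gain, and differs from the limit set by overlapping pairs \cite{Chen}.

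\begin{table*}[t]
\caption{Full widths at half maximum (FWHM) of narrowband biphotons. Measured values are as tabulated in Ref.~\cite{Wang}. The temporal widths for this work are those of the exponential mode defined above Eq.~(\ref{main}).}
\label{T1}
\begin{tabular}{c c c c c c}
\hline\hline
Process & Medium & Status & Temporal ($\mu$s) & Spectral (kHz) & Reference\\
\hline
SPDC & crystal in a cavity & measured & 0.83 & 265 & \cite{Liu}\\
SFWM & hot vapor & measured & 0.66 & 320 & \cite{Hsu}\\
SFWM & cold atoms & measured & 2.9 & 250 & \cite{Zhao}\\
SFWM & cold atoms & measured & 13.4 & 50 & \cite{Wang}\\
SFWM & cold atoms in a ring & predicted & 11 & 10 & this work, case A\\
SFWM & cold atoms in a ring & predicted & 22 & 4.9 & this work, case B\\
SFWM & cold atoms in a ring & predicted & 129 & 0.85 & this work, case C\\
\hline\hline
\end{tabular}
\end{table*}

\section{Proposed Setup}

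We consider a cold $^{87}$Rb cloud like that of Ref.~\cite{Wang}, with an optical depth (OD) of $\alpha=110$ and an excited-state decay rate of $\Gamma=2\pi\times6$~MHz. The ground states are $|1\rangle=|F{=}1,m{=}1\rangle$, which holds the population, and $|2\rangle=|F{=}2,m{=}1\rangle$. A weak, far-detuned pump transfers an atom to $|2\rangle$ and emits a Stokes photon. A coupling field of Rabi frequency $\Omega_c$ returns the atom through an excited state $|3\rangle$ and emits an anti-Stokes photon.

We make two changes. First, the D1 and D2 lines exchange roles, so that $|3\rangle=|5P_{1/2},F{=}2,m{=}2\rangle$. The D1 line has no $F=3$ level, which removes the photon-switching loss \cite{Hsiao}.

Second, a ring resonator returns the anti-Stokes light to the entrance of the cloud. The Stokes light leaves at once through a dichroic mirror. Of the anti-Stokes power leaving the cloud, a fraction $T$ reaches the output and a fraction $\rho^2$ returns. We define
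\begin{equation}
\eta_e=\frac{T}{1-\rho^2},\quad
C=\frac{\alpha(1+\rho)}{4(1-\rho)},\quad
\eta_0=\frac{\eta_e C}{1+C},
\end{equation}
where $\eta_e$ is the escape efficiency and $C$ is the cooperativity. The examples use $T=0.16$ and a passive loss of 0.03. Hence $\rho=0.9$, $C=522.5$, $\eta_e=0.842$ and $\eta_0=0.840$. The usual single-pass source has $\rho=0$ and $T=1$.

We distinguish two kinds of ground-state decoherence. Thermal motion gives each atom a static two-photon shift $\epsilon$, which is Gaussian with zero mean and variance $\sigma^2$. We assume $\sigma=2\pi\times4.0$~kHz, a FWHM of 9.4~kHz. This corresponds to the $1^\circ$ beam angle of Ref.~\cite{Wang} at about 350~$\mu$K.

All remaining decoherence is treated as homogeneous, with rate $\gamma$. Cases A and B use the intrinsic rate measured in Ref.~\cite{Wang}, $\gamma=2\pi\times1.2$~kHz. Case C assumes $\gamma=2\pi\times25$~Hz, or $1/(2\gamma)=3.2$~ms. That lifetime has been reached in a different cold-atom apparatus, using clock states \cite{Bao}.

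\section{Theoretical Model}

We work to first order in the pump and with one transverse mode. Position is measured by the accumulated OD, $0\le x\le\alpha$, and $\langle\cdot\rangle$ denotes the average over $\epsilon$.

Detecting a Stokes photon at $\tau=0$ leaves one spin excitation with amplitude $u(x)$, where $\int_0^\alpha|u|^2dx=1$. The function $u$ follows the pump profile, and is independent of $\epsilon$ because the pump is far detuned. The optical coherence $P$, spin coherence $S$ and anti-Stokes field $E$ then obey the standard equations \cite{Gorshkov}
\begin{align}
\partial_\tau P&=-\Big(\frac{\Gamma}{2}-i\Delta_1\Big)P+\frac{i\sqrt\Gamma}{2}E+\frac{i\Omega_c}{2}S,\nonumber\\
\partial_\tau S&=-(\gamma+i\Delta_2+i\epsilon)S+\frac{i\Omega_c^*}{2}P,\label{MB}\\
\partial_xE&=\frac{i\sqrt\Gamma}{2}\langle P\rangle,\nonumber
\end{align}
with $S=u$ and $P=0$ at $\tau=0$. The detunings $\Delta_{1,2}$ and $\Omega_c$ may depend on $x$.

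The ring imposes $E(0)=\rho e^{i\phi}E(\alpha)$, where $\phi$ is the round-trip phase. We neglect the few-nanosecond transit time of the empty ring. The biphoton wave packet is $\psi(\tau)=-\sqrt T E(\alpha,\tau)$. The coincidence rate above background is $R_s|\psi(\tau)|^2$, where $R_s$ is the Stokes rate.

We Laplace transform in $\tau$, with variable $p$, and write
\begin{gather}
D=\frac{\Gamma}{2}+p-i\Delta_1,\qquad \Sigma=\frac{|\Omega_c|^2}{4D},\nonumber\\
y=p+\gamma+i\Delta_2+\Sigma,\qquad
\frac1Y=\Big\langle\frac{1}{y+i\epsilon}\Big\rangle .
\end{gather}
The atomic equations give
\begin{equation}
P=\frac{i(\sqrt\Gamma E+\Omega_cS)}{2D},\quad
S=\frac{u-\sqrt\Gamma\,\Omega_c^*E/(4D)}{y+i\epsilon}.
\label{PS}
\end{equation}
The field therefore obeys $\partial_xE=-aE-bu$, with
\begin{equation}
a=\frac{\Gamma}{4D}\Big(1-\frac{\Sigma}{Y}\Big),\qquad
b=\frac{\sqrt\Gamma\,\Omega_c}{4DY}.
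\end{equation}
Setting $\theta=\int_0^\alpha a\,dx$, we obtain the transform of $\psi$,
\begin{equation}
\Phi(p)=\frac{\sqrt T}{1-\rho e^{i\phi-\theta}}
\int_0^\alpha dx\; b\,u\,\exp\Big(-\!\int_x^\alpha a\,dx'\Big).
\label{general}
\end{equation}

At detuning $\delta$, $|\Phi(-i\delta)|^2$ is the number of pairs per Stokes photon per hertz. We call its peak,
\begin{equation}
B=\max_\delta|\Phi(-i\delta)|^2,
\end{equation}
the spectral brightness per herald. A source that delivers the heralded photon into a given band with probability $\eta$ needs a band at least $\eta/B$ hertz wide. A bound on $B$ thus limits linewidth and efficiency together.

We need one mathematical fact about the Doppler average. Belinschi {\it et al.} proved that the Gaussian distribution is freely infinitely divisible \cite{BBLS}. For a centered distribution of variance $\sigma^2$, this property means the following \cite{Maassen}. There is a probability measure $\nu$ on the real line such that $F(z)=1/\langle(z-\epsilon)^{-1}\rangle$ satisfies
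\[
z=F(z)+\sigma^2\!\int\frac{d\nu(w)}{F(z)-w}\qquad(\mathrm{Im}\,z>0).
\]
The moments of $\sigma^2\nu$ are the free cumulants of orders $2,3,4,\dots$, which for the Gaussian are $\sigma^2,0,\sigma^4,\dots$ \cite{BBLS}. Thus $\nu$ has zero mean and variance $\sigma^2$.

Putting $z=iy$ and $F=iY$ gives, for $\re y>0$,
\begin{equation}
\Lambda\equiv Y-y=\sigma^2\!\int\frac{d\nu(w)}{Y+iw}.
\label{free}
\end{equation}
Its real part reads $\re y=(1-K)\re Y$, where $K=\sigma^2\int|Y+iw|^{-2}d\nu$. Since $\re Y>0$, we have $K<1$ and $\re Y\ge\re y$. Jensen's inequality gives $K\ge\sigma^2/(|Y|^2+\sigma^2)$. Moreover,
\[
\Big\langle\frac{1}{|y+i\epsilon|^{2}}\Big\rangle=\frac{\re(1/Y)}{\re y}=\frac{1}{(1-K)|Y|^2}.
\]
Combining the last two relations yields
\begin{equation}
\Big\langle\frac{1}{|y+i\epsilon|^2}\Big\rangle-\frac{1}{|Y|^2}\ \ge\ \frac{\sigma^2}{|Y|^4}.
\label{var}
\end{equation}

Equation~(\ref{free}) also gives
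\begin{equation}
|\Lambda|\le\min\Big(\sigma,\frac{\sigma^2}{\re y}\Big),\quad
\Big|\Lambda-\frac{\sigma^2}{Y}\Big|\le\frac{\sigma^4}{(\re y)^3}.
\label{Lam}
\end{equation}
The first estimate uses $|\Lambda|^2\le\sigma^2K$ and $|Y+iw|\ge\re y$. The second uses
\[
\frac{1}{Y+iw}=\frac1Y-\frac{iw}{Y^2}-\frac{w^2}{Y^2(Y+iw)}.
\]

\section{Results and Discussion}

The proposed source has uniform, resonant fields, so that $u=\alpha^{-1/2}$, $\Omega_c$ is a positive constant, and $\Delta_1=\Delta_2=\phi=0$. Let $\tau_d=\alpha\Gamma/\Omega_c^2$ be the single-pass delay, and let $\lambda=Y-\Sigma=p+\gamma+\Lambda$. Equation~(\ref{general}) becomes
\begin{equation}
\Phi=\sqrt{\frac{T}{\tau_d}}\,\frac{1-e^{-\theta}}{\lambda(1-\rho e^{-\theta})},\qquad
\theta=\frac{\alpha\Gamma\lambda}{\Omega_c^2+4D\lambda}.
\label{uniform}
\end{equation}
For $\rho=\sigma=0$ this is, up to normalization, the amplitude that Ref.~\cite{Wang} found to agree with its data.

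To extract the line shape, we use the identities
\begin{align}
\frac{1-\rho e^{-\theta}}{1-e^{-\theta}}&=\frac{1+\rho}{2}+(1-\rho)\Big[\frac1\theta+c(\theta)\Big],\label{coth}\\
\frac{\lambda}{\theta}&=\frac{1}{\tau_d}+\frac{2\lambda}{\alpha}\Big(1+\frac{2p}{\Gamma}\Big).\nonumber
\end{align}
Here $c(\theta)=\sum_{n\ge1}2\theta/(\theta^2+4\pi^2n^2)$ comes from the partial fractions of $\coth(\theta/2)$. We define
\begin{equation}
r=\frac{\Omega_c^2}{2\Gamma},\quad \kappa=\frac{r}{1+C},\quad
\beta=\kappa+\gamma+\frac{\sigma^2}{r}.
\end{equation}
Collecting the terms proportional to $\lambda$ gives, exactly,
\begin{equation}
\Phi=\frac{\sqrt{2\eta_0\kappa}}{\kappa+\lambda(1+\zeta)},\quad
\zeta=\kappa\tau_d\Big[c(\theta)+\frac{4p}{\alpha\Gamma}\Big].
\label{exact}
\end{equation}

The denominator equals $\beta+p$ plus the remainder $(\Lambda-\sigma^2/r)+\lambda\zeta$, which we bound below. Without the remainder, the spectrum is a Lorentzian of FWHM $\Delta\omega=2\beta$. We define the heralding efficiency $\eta$ as the probability that the output photon occupies the mode $\sqrt{2\beta}\,e^{-\beta\tau}$, that is, $\eta=2\beta|\Phi(\beta)|^2$. Then
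\begin{equation}
\begin{gathered}
\Delta\omega=2\Big[\kappa+\gamma+\frac{\sigma^2}{(1+C)\kappa}\Big],\\
\eta=\frac{\eta_0\kappa}{\beta},\qquad B=\frac{2\eta_0\kappa}{\beta^2}.
\end{gathered}
\label{main}
\end{equation}

The Doppler width enters only through $\sigma^2/r$. Physically, the excitation stays on one atom for a time of order $1/r$, and is then emitted and reabsorbed by another atom. It visits about $C$ atoms before escaping, so their shifts average out. For $\gamma=0$ and $v=\eta/\eta_0$, eliminating $\kappa$ gives
\begin{equation}
\Delta\omega=\frac{2\sigma}{\sqrt{(1+C)\,v(1-v)}}.
\label{sqrt}
\end{equation}
The linewidth thus falls as $C^{-1/2}$ at a fixed pair rate. Table~\ref{T2} evaluates Eq.~(\ref{main}) for the three cases.

\begin{table*}[t]
\caption{Operating points for $\alpha=110$, $\sigma/2\pi=4.0$~kHz, $T=0.16$ and $\rho=0.9$. The bound is Eq.~(\ref{bound}). The last two columns are estimates of the signal-to-background ratio (SBR) from Eq.~(\ref{SBR}), for the dark counts of Ref.~\cite{Wang} and for 5 dark counts/s. In the first row, the linewidth and SBR are measured, and $B$ is Eq.~(\ref{uniform}) at line center with $\rho=\sigma=0$ and $T=1$.}
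\label{T2}
\begin{tabular}{c c c c c c c c c c c}
\hline\hline
 & $\gamma/2\pi$ & $\kappa/2\pi$ & $\Omega_c/\Gamma$ & $\tau_d$ & $\Delta\omega/2\pi$ & $\eta$ & $B$ & Bound & SBR & SBR\\
 & (kHz) & (kHz) & & ($\mu$s) & (kHz) & & ($\mu$s) & ($\mu$s) & (Ref.~\cite{Wang}) & (5/s)\\
\hline
Ref.~\cite{Wang} & 1.8 & -- & 0.42 & 16.5 & 50 & -- & 13.7 & -- & 3.4 & --\\
A & 1.2 & 3.80 & 0.81 & 4.40 & 10.0 & 0.64 & 40.5 & 54.8 & 2.5 & 19\\
B & 1.2 & 1.25 & 0.47 & 13.4 & 4.9 & 0.42 & 54.6 & 54.8 & $<1$ & 13\\
C & 0.025 & 0.30 & 0.23 & 55.7 & 0.85 & 0.59 & 440 & 462 & $<1$ & 5.6\\
\hline\hline
\end{tabular}
\end{table*}

We now bound the remainder. All three cases satisfy
\begin{gather*}
\kappa\tau_d<0.106,\quad \beta\tau_d<0.21,\quad \beta<2\kappa,\quad \sigma^2/r<0.24\beta,\\
\beta/r<0.004,\quad \beta/\Gamma<0.001,\quad \sigma/r<0.026.
\end{gather*}
Let $\re p\ge0$ and $|p|\le4\beta$. Then $\re y>0.99r$, so Eq.~(\ref{Lam}) gives $|\lambda|\le|p|+\beta$. We also have $|Y/r-1|\le2|p|/\Gamma+|\lambda|/r$, and $|c(\theta)|\le|\theta|/11$ whenever $|\theta|\le3/2$.

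For $|p|\le1.1\beta$ these estimates give $|\Lambda-\sigma^2/r|<0.0028\beta$, $|\theta|<0.45$ and $|\zeta|<0.0044$. For $|p|\le4\beta$ the three numbers are $0.008\beta$, 1.1 and 0.011. Since $\lambda$ lies within $0.008\beta$ of $\beta+p-\kappa$, we have $|\lambda|\le|\beta+p|$. The relative error of the Lorentzian amplitude is therefore below 0.75\% in the first range and 2\% in the second.

For $p=-i\delta$ with $|\delta|>4\beta$, the medium is passive and $\re\theta\ge0$. The bracket in Eq.~(\ref{coth}) then has a nonnegative real part, so $|\Phi|\le(1+1/C)\sqrt{2\eta_0\kappa}/|\lambda|$. Equation~(\ref{Lam}) gives $|\Lambda|\le2\sigma^2/r$ for $|\delta|\le\Gamma/2$, and $|\Lambda|\le\sigma$ beyond. Hence $|\lambda|\ge3|\delta|/4$. The spectrum in this range stays below $B/8$ and falls at least as $\delta^{-2}$.

The biphoton therefore has a single line. Within the model, the tabulated $\Delta\omega$ are accurate to about 3\%, and $\eta$ and $B$ to 2\%.

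We next ask whether a better choice of fields exists. Let $u(x)$, $\Omega_c(x)$, $\Delta_{1,2}(x)$ and $\phi$ be arbitrary, and put $\bar C=\alpha/(1-\rho^2)$. We prove, with no approximation to Eq.~(\ref{MB}), that
\begin{equation}
B\ \le\ \max_{k>0}\ \frac{2\eta_e k}{[\,k+\gamma+\sigma^2/(\bar Ck)\,]^2}.
\label{bound}
\end{equation}

Fix $p=-i\delta$, and consider the local response to a field $E=1$ with $u=0$. Conservation of excitations in Eq.~(\ref{MB}) gives
\[
2\re a=\Gamma\langle|P|^2\rangle+2\gamma\langle|S|^2\rangle .
\]
From Eq.~(\ref{PS}) and $\re\Sigma=\Gamma|\Omega_c|^2/(8|D|^2)$,
\[
\langle|S|^2\rangle\ge|\langle S\rangle|^2=|b|^2=\frac{\re\Sigma}{2|Y|^2}.
\]
Also, $\langle|P|^2\rangle$ is at least the variance of $P$ over $\epsilon$. By Eq.~(\ref{PS}), $\Gamma$ times this variance equals $(\re\Sigma)^2$ times the left side of Eq.~(\ref{var}). Therefore
\begin{equation}
2\re a\ \ge\ 2\gamma|b|^2+4\sigma^2|b|^4.
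\label{local}
\end{equation}
A slice of atoms that emits strongly at some frequency must also absorb there, whatever fields are applied.

Now define $J(x)=\exp(-2\int_x^\alpha\re a\,dx')\le1$, together with $t^2=J(0)$ and $W=\int_0^\alpha|b|^2J\,dx$. If $W=0$, then $\Phi=0$. Otherwise, the Cauchy-Schwarz inequality applied to Eq.~(\ref{general}) gives
\begin{equation}
|\Phi|^2\le\frac{TW}{(1-\rho t)^2}.
\label{CS}
\end{equation}
We multiply Eq.~(\ref{local}) by $J$ and integrate. Using $dJ/dx=2J\re a$ and $\int|b|^4J\ge\int|b|^4J^2\ge W^2/\alpha$, we find
\[
1-t^2\ge2\gamma W+4\sigma^2W^2/\alpha .
\]
Finally, $2(1-\rho t)\ge(1-\rho^2)+(1-t^2)$. With $k=(1-\rho^2)/(2W)$, this gives $1-\rho t\ge W[k+\gamma+\sigma^2/(\bar Ck)]$. Substitution in Eq.~(\ref{CS}) proves Eq.~(\ref{bound}).

The maximum lies at $k=(\gamma+\sqrt{\gamma^2+12\sigma^2/\bar C}\,)/2$. For $\gamma=0$ the bound is
\begin{equation}
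B\le\frac{3\sqrt3}{8}\,\frac{\eta_e\sqrt{\bar C}}{\sigma}.
\end{equation}

The uniform source nearly attains the bound. Choose $\kappa=2k/(1+\rho)$ in Eq.~(\ref{main}). Since $C=\bar C(1+\rho)^2/4$, the half width $\beta$ is at most $2/(1+\rho)$ times the bracket in Eq.~(\ref{bound}). The resulting $B$ is at least $(1+\rho)C/[2(1+C)]$ times the bound, a ratio of 0.948 for our ring. As $\rho\to1$ at fixed $\eta_e$, with $\beta\ll\Gamma$, this ratio tends to one and the remainder in Eq.~(\ref{exact}) becomes negligible. The bound is therefore asymptotically sharp, including its constant.

For a single pass, we multiply Eq.~(\ref{local}) by $J^2$ instead. Integration gives $(1-t^4)/2\ge4\sigma^2W^2/\alpha$, so
\begin{equation}
B\le\frac{1}{\sigma}\sqrt{\frac{\alpha}{8}}\qquad(\rho=0).
\label{single}
\end{equation}
For our cloud this is 148~$\mu$s, even if $\gamma=0$. Case C gives 440~$\mu$s, with the ring loss and $\gamma$ included. No spatial shaping or detuning of a single-pass source can match it.

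Both bounds assume a thermal distribution, and velocity selection improves the scaling. Keep only the atoms with $|\epsilon|<\epsilon_0\ll\sigma$, a fraction $f\simeq\sqrt{2/\pi}\,\epsilon_0/\sigma$. The cooperativity becomes $fC$ and the variance becomes $\sigma_f^2\simeq\pi f^2\sigma^2/6$. Equation~(\ref{exact}) holds for any distribution, and expansion in $\epsilon/y$ gives $\Lambda=(\sigma_f^2/y)[1+O(\epsilon_0^2/|y|^2)]$. Equation~(\ref{sqrt}) thus applies with the new parameters when $fC\gg1$ and $\gamma$ is negligible. Holding $fC$ and $v$ fixed gives $\Delta\omega\propto\sigma/C$.

No selection can improve this exponent. The selected distribution has a density of at most $1/(\sqrt{2\pi}\,\sigma f)$. Hence
\[
|b|^2\le\frac{\re\Sigma}{2}\Big\langle\frac{1}{|y+i\epsilon|^2}\Big\rangle\le\frac{\sqrt{\pi/8}}{\sigma f}.
\]
The remaining OD is $f\alpha$, so $W\le\alpha\sqrt{\pi/8}/\sigma$. Equation~(\ref{CS}) then gives $B\le\sqrt{2\pi}\,\eta_eC/\sigma$.

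We finally estimate whether the biphotons would be visible above background. This part rests on an empirical noise model, and is not a proof. The peak of the wave packet obeys $\max|\psi|\ge p\,|\Phi(p)|$ for every real $p>0$. Taking $p=5/\tau_d$ in Eq.~(\ref{uniform}) gives $\max|\psi|^2\ge0.95\,T/\tau_d$ in all three cases. We write
\begin{equation}
\mathrm{SBR}\approx\frac{0.95\,(T/\tau_d)\,R_s}{(1.45R_s+N_s)(2R_s+N_{as})},
\label{SBR}
\end{equation}
where $N_s$ and $N_{as}$ are the pump-independent background count rates divided by the collection efficiencies.

The inputs are taken from Ref.~\cite{Wang}, and we assume that the ring leaves them unchanged. The Stokes and anti-Stokes collection efficiencies are 13\% and 7.7\%, and the dark counts are 140 and 220 per second. Coupling leakage adds $83(\Omega_c/\Gamma)^2$ anti-Stokes counts per second, and pump leakage accounts for the term $0.45R_s$. The factor 2 is our allowance for unpaired anti-Stokes light. With $R_s\approx3340$~s$^{-1}$, Eq.~(\ref{SBR}) gives 3.3 for the experiment of Ref.~\cite{Wang}, which measured 3.4.

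Optimizing $R_s$ gives
\[
\mathrm{SBR}\approx\frac{0.95\,T/\tau_d}{\big(\sqrt{1.45N_{as}}+\sqrt{2N_s}\,\big)^2},
\]
which is listed in Table~\ref{T2}. For thermal autocorrelations, the classical Cauchy-Schwarz inequality is violated when $(1+\mathrm{SBR})^2/4>1$. This factor is about 3 in case A with the original detectors. It is about 11 in case C with detectors of 5 dark counts/s. At both points $R_s/\Delta\omega<0.02$, consistent with low gain.

In cases A and B, $\gamma$ dominates the atomic loss, and a weaker coupling field would also narrow a single-pass source. A uniform single pass needs $\tau_d\approx88~\mu$s to reach 10~kHz \cite{Wang}. Its coincidence plateau, about $1/\tau_d$, is then three times lower than the peak in case A, and its estimated SBR is below one. In case C the Doppler loss dominates, and the ring is required by Eq.~(\ref{single}).

Several limitations should be noted. The ring does not remove the homogeneous width $2\gamma$, nor noise common to all atoms, such as laser or magnetic-field fluctuations. Case C needs a two-photon resonance stable to well below 1~kHz and a millisecond measurement window. It yields only about 0.2 detected coincidences per second of pumping. The bounds do not cover time-dependent fields, or schemes in which the Stokes photon is also slowed or resonated.

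\section{Conclusion}

Recirculating the slow photon of an SFWM source makes the Doppler-limited linewidth fall as $\sigma/\sqrt C$ at constant heralding efficiency, or as $\sigma/C$ with velocity selection. Within the model, both scalings are optimal, and for thermal atoms the uniform source comes within about 5\% of the highest possible spectral brightness per herald. The predicted linewidths are 5 to 10 times below the 50~kHz record at the decoherence rate of that experiment, and about 60 times below it with a millisecond homogeneous lifetime. The measured record stands until these predictions are tested.

\end{document}
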